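\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\CC}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\title[Okounkov's log-concavity conjecture]{A short proof of the
counterexamples to Okounkov's log-concavity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We compute the non-log-concave Littlewood-Richardson coefficients of
Chindris, Derksen and Weyman by rotating a skew diagram and applying the
Clebsch-Gordan formula.
\end{abstract}
\maketitle

\section{Introduction}

In \cite[Conjecture 1]{Oko}, Okounkov proposed that the logarithm of the
Littlewood-Richardson coefficient $c_{\mu,\nu}^{\lambda}$ is a concave
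function of the three partitions. Along a ray, his proposal reads:

\begin{conjecture}[\textbf{Okounkov}]\label{conj-log}
For all partitions $\lambda,\mu,\nu$ and all integers $N\geq 1$,
$$
c_{(N+1)\mu,(N+1)\nu}^{(N+1)\lambda}\cdot
c_{(N-1)\mu,(N-1)\nu}^{(N-1)\lambda}\leq
\bigl(c_{N\mu,N\nu}^{N\lambda}\bigr)^2 .
$$
\end{conjecture}

The inequality holds once $N$ is large enough (see \cite{Oko} or
\cite[Section 3.4]{CDW}). However, Chindris, Derksen and Weyman discovered
that it can fail at $N=1$. The purpose of this note is to give a short
proof of their result:

\begin{theorem}[{\cite[Theorem 1.2]{CDW}}]\label{main-thm}
For an integer $n\geq 1$, put
$$
\lambda(n)=(4^n,3^{2n},2^n)\quad\text{and}\quad \mu(n)=(3^n,2^n,1^n).
$$
Then
$$
c_{\mu(n),\mu(n)}^{\lambda(n)}=\binom{n+2}{2}\quad\text{and}\quad
c_{2\mu(n),2\mu(n)}^{2\lambda(n)}=\binom{n+5}{5}.
$$
In particular, for every $n\geq 21$ the triple $(\lambda(n),\mu(n),\mu(n))$
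violates Conjecture \ref{conj-log} at $N=1$.
\end{theorem}

There are two proofs in \cite{CDW}. The first constructs
Littlewood-Richardson tableaux with eight rows and leaves to the reader the
check that all of them have been found. The second turns the coefficients
into sums of squares by means of quiver semi-invariants, the embedding
theorem for exceptional sequences \cite{DW} and Cauchy's formula, and then
evaluates these sums using Horn inequalities. Kirillov, who reports having
found the parabolic Kostka version of the example independently, obtains
further families from rigged configurations; he quotes the two binomial
values from \cite{CDW} (see \cite[Sections 1 and 3.2]{Kir}).

Our observation is that the coefficients in Theorem \ref{main-thm} are
\emph{squared norms} of skew Schur functions, as one sees by turning a
diagram upside down. This leads straight to the sums of squares, and we
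need neither quivers nor the Littlewood-Richardson rule. The sum of squares
formula itself (Proposition \ref{squares-prop}) and the six parameters in
the final count are due to \cite[Section 4.1]{CDW}; our contribution is the
way they are derived. Rotating skew diagrams and splitting them into
components are standard devices. They are applied to staircase shapes in
\cite{Mor}, for example.

Section \ref{skew-sec} collects the textbook facts on which we rely. The
proof of Theorem \ref{main-thm} occupies Section \ref{cex-sec}.

\subsection*{Notations}
Partitions are identified with their Young diagrams, and exponents indicate
repeated parts. We write $|\lambda|$ for the size of $\lambda$, $\lambda'$
for its conjugate, and $N\lambda$ for $(N\lambda_1,N\lambda_2,\dots)$. The
Schur functions $s_\lambda$ form an orthonormal basis for the inner product
$\langle\cdot,\cdot\rangle$ on symmetric functions, and
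$$
c_{\mu,\nu}^{\lambda}=\langle s_\mu s_\nu,s_\lambda\rangle,\qquad
c_{\alpha,\beta,\gamma}^{\lambda}=
\langle s_\alpha s_\beta s_\gamma,s_\lambda\rangle .
$$
If these partitions have length at most $m$ and $V=\CC^m$, then
$c_{\alpha,\beta,\gamma}^{\lambda}$ is also the multiplicity of the
irreducible $\GL(V)$-module $S^\lambda V$ in
$S^\alpha V\otimes S^\beta V\otimes S^\gamma V$.

\section{Skew Schur functions}\label{skew-sec}

The material of this section can be found in \cite[Chapter I, Sections
3--5]{Mac}. We have $c_{\mu,\nu}^{\lambda}=c_{\mu',\nu'}^{\lambda'}$. The
skew Schur function $s_{\lambda/\mu}$ is characterized by
\begin{equation}\label{adjoint}
\langle s_{\lambda/\mu},f\rangle=\langle s_\lambda,s_\mu f\rangle
\quad\text{for all symmetric functions } f.
\end{equation}
It is zero unless $\mu\subseteq\lambda$, and in that case it is the
generating function $s_D$ of the semistandard tableaux of shape
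$D=\lambda/\mu$. The tableau description has three consequences:

\begin{enumerate}
\item[(a)] If $D$ is the union of skew diagrams $D_1,D_2$ that share no row
and no column, then $s_D=s_{D_1}s_{D_2}$. Indeed, the two pieces are filled
independently.

\item[(b)] Rotating $D$ by $180^\circ$ does not change $s_D$. Indeed, in
$r$ variables, rotate each tableau and replace every entry $i$ by $r+1-i$.
This only reverses the order of the variables in a symmetric polynomial.

\item[(c)] If $D$ has a column with more than $m$ boxes, then
$\langle s_D,s_\nu\rangle=0$ for all $\nu$ of length at most $m$. Indeed,
$s_D(x_1,\dots,x_m)=0$, whereas the $s_\nu(x_1,\dots,x_m)$ for these $\nu$
are linearly independent and the remaining Schur polynomials vanish.
\end{enumerate}

\section{The counterexamples}\label{cex-sec}

\begin{proposition}\label{squares-prop}
For all $m,n\geq 1$,
$$
c_{m\mu(n),m\mu(n)}^{m\lambda(n)}=
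\sum_{\alpha,\beta,\gamma}\bigl(c_{\alpha,\beta,\gamma}^{(n^m)}\bigr)^2,
$$
where $\alpha,\beta,\gamma$ run over the partitions of length at most $m$.
\end{proposition}

\begin{proof}
Put $R=(n^m)$, $\rho=(m\lambda(n))'$ and $\sigma=(m\mu(n))'$, so that the
left side is $c_{\sigma,\sigma}^{\rho}$. The diagrams $\rho$ and $\sigma$
arise from $(4,4,3,1)$ and $(3,2,1)$ by replacing each box with a
\emph{block}, that is, a copy of $R$. Drawing one square per block, we have
$$
\renewcommand{\arraystretch}{0.8}\setlength{\arraycolsep}{1pt}
\rho/\sigma=\;
\begin{array}{cccc}
\cdot&\cdot&\cdot&\square\\
\cdot&\cdot&\square&\square\\
\cdot&\square&\square&\\
\blacksquare&&&
\end{array}
\qquad\qquad
\sigma/R=\;
\begin{array}{ccc}
\cdot&\square&\square\\
\square&\square&\\
\square&&
\end{array}
$$
The black block shares no row or column with the white part of
$\rho/\sigma$, and the white part is $\sigma/R$ rotated by $180^\circ$.
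Hence $s_{\rho/\sigma}=s_R\,s_{\sigma/R}$ by (a) and (b). Now
\eqref{adjoint} gives
\begin{equation}\label{norm}
c_{\sigma,\sigma}^{\rho}
=\langle s_R\,s_{\sigma/R},s_\sigma\rangle
=\langle s_{\sigma/R},s_{\sigma/R}\rangle
=\sum_{\tau}\langle s_{\sigma/R},s_\tau\rangle^2
=\sum_{\tau\subseteq\sigma}\langle s_{\sigma/\tau},s_R\rangle^2 .
\end{equation}

By (c), we may restrict the last sum to those $\tau$ for which
$\sigma/\tau$ lies within the bottom $m$ boxes of each column of $\sigma$,
that is, within the three corner blocks of $\sigma$. Such a $\tau$ is
obtained by removing rotated partitions $\alpha,\beta,\gamma\subseteq R$,
chosen independently, from the lower right corners of these three blocks.
The blocks share no row or column, so
$s_{\sigma/\tau}=s_\alpha s_\beta s_\gamma$ by (a) and (b). Thus
\eqref{norm} is the sum of $(c_{\alpha,\beta,\gamma}^{R})^2$ over all
$\alpha,\beta,\gamma\subseteq R$. Other triples contribute nothing: if,
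say, $\alpha\not\subseteq R$, then
$c_{\alpha,\beta,\gamma}^{R}=\langle s_{R/\alpha},s_\beta s_\gamma\rangle=0$.
\end{proof}

\begin{example}
When $m=n=1$, we have
$s_{\sigma/R}=s_{(2,2,1)}+s_{(3,1,1)}+s_{(3,2)}$, with one term for each
corner of $(3,2,1)$. So \eqref{norm} gives
$c_{(3,2,1),(3,2,1)}^{(4,4,3,1)}=3$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We apply Proposition \ref{squares-prop} with $m=1$ and $m=2$.

For $m=1$, we are multiplying characters of $\GL(1)$. Thus
$c_{(p),(q),(r)}^{(n)}$ is $1$ if $p+q+r=n$ and is $0$ otherwise. There are
$\binom{n+2}{2}$ such triples of non-negative integers.

For $m=2$, let $V=\CC^2$ and put $i=\alpha_1-\alpha_2$,
$j=\beta_1-\beta_2$, $k=\gamma_1-\gamma_2$. Since
$S^{(n,n)}V={\det}^n$, the coefficient $c_{\alpha,\beta,\gamma}^{(n,n)}$
vanishes unless $|\alpha|+|\beta|+|\gamma|=2n$, in which case it equals
$\dim(S^iV\otimes S^jV\otimes S^kV)^{\SL(V)}$. The symmetric powers of $V$
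are irreducible self-dual $\SL(V)$-modules, and the Clebsch-Gordan formula
\cite[Section 11.2]{FH} says that
$$
S^iV\otimes S^jV\cong\bigoplus_{w=0}^{\min(i,j)}S^{i+j-2w}V .
$$
So this dimension is $1$ if $(i,j,k)=(v+w,\,u+w,\,u+v)$ for some
non-negative integers $u,v,w$, which are then unique, and it is $0$
otherwise. The non-zero terms of the sum are therefore all equal to $1$,
and they are listed without repetition by
$$
\alpha=(p+v+w,\,p),\qquad \beta=(q+u+w,\,q),\qquad \gamma=(r+u+v,\,r),
$$
where $p,q,r,u,v,w$ are non-negative integers with $p+q+r+u+v+w=n$. There
are $\binom{n+5}{5}$ such sextuples.

Finally, the coefficient of three empty partitions is $1$, so at $N=1$
Conjecture \ref{conj-log} would give $\binom{n+5}{5}\leq\binom{n+2}{2}^2$.
But
$$
\binom{n+5}{5}-\binom{n+2}{2}^2=\frac{n(n+1)(n+2)(n^2-18n-43)}{120},
$$
which is positive for $n\geq 21$ because then $n(n-18)\geq 63$.
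\end{proof}

\end{document}
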